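# A short proof that the tropical homotopy recovers the topology of a real plane curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng's algorithm computes the numbers of ovals and unbounded components of a real plane curve, and the pairing of its ends, by deforming a tropical patchwork. We give a short proof of its correctness theorem, including the update rules. The global part rests on the fact that points moving on a curve without colliding keep their order. The tropical part rests on one gradient formula and does not invoke Viro's theorem. The proof also allows saddle connections, and arbitrary disjoint monotone paths in place of separatrices.

## 1. Introduction

The main theorem of Deng's paper is the conditional correctness of his algorithm [D, Theorem 7.1]. Its core is the update theorem [D, Theorem 5.12]. The only proof I know of is the original one. It builds on Sections 2–5 of [D] and has two long parts.

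* **The start.** Viro's patchworking theorem [V], glued over the quadrants, counts the components of the starting curve. Convergence to the tropical curve and Hoffman's error bound locate them. Comparison with model curves then orders their points.
* **The events.** A gradient-like field is perturbed until it has no saddle connections. Each level is cut along the ascending separatrices, its arcs are matched with intervals of a fixed bottom curve, and this matching is followed through Morse blocks.

**What is new.** We replace both parts.

* For the events, we follow only finitely many marked points. One induction (Proposition 2) proves all the rules, with no analysis of a flow.
* For the start, we cut a band around the tropical curve into quadrilaterals. One formula shows that each contains exactly one arc, and also orders the points (Section 4).

The hypotheses become weaker as a result. Separatrices may be replaced by any disjoint monotone paths. All saddle connections are allowed, whereas [D] removes them by perturbation and has an explicit rule only for those along a coordinate axis.

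The algorithm, its labels and its moves are Deng's, and Section 5 is a shortened form of his Sard argument. No result of [D] is used. Working with dominant monomials in logarithmic coordinates is Viro's idea. Monotone paths are used for contour trees in [CLLR], and following marked points through saddles is classical in Hurwitz theory [J, §2]. The bounds on events in [D, §6] are independent of the correctness theorem and are not treated here.

## 2. Definitions and statement

### 2.1 The family

Let $f=\sum_{a\in A}c_ax^a$ with real $c_a\ne0$. Assume that $A\subset\mathbb Z_{\ge0}^2$ contains $0$, $(k,0)$ and $(0,l)$ for some $k,l\ge1$. Put $\Delta=\operatorname{conv}A$. The principal determinant $E_A$ is a polynomial in the coefficients. It vanishes whenever the truncation of $f$ to a face of $\Delta$ has a singular zero in $(\mathbb C^*)^2$ [GKZ, Ch. 10]. Assume $E_A(c)\neq0$. For a *lifting* $h\in\mathbb R^A$ put
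$$f_t=\sum_a c_at^{h(a)}x^a,\qquad C_t=\{f_t=0\}\subset\mathbb R^2,\qquad 0<t\le1 .$$

Two sides of $\Delta$ lie on the axes, and the others are *outer*. A side with primitive inner normal $\nu$ has a chart $x_i=y^{\mu_i}z^{\nu_i}$, where $\mu,\nu$ is a basis of $\mathbb Z^2$. For the axis sides take $(y,z)=(x_1,x_2)$ or $(x_2,x_1)$. Dividing $f_t$ by a power of $z$ gives
$$g_t(y,z)=\psi_t(y)+z^m\chi_t(y)+O(z^{m+1}).\tag{1}$$
Here $\psi_t$ collects the terms on the side, and $\chi_t$ those at the least positive lattice distance $m$ from it. The side is *detached* if it contains at least three points of $A$ and either it is an axis side with $m\ge3$ or an outer side with $m\ge2$.

For each outer side, attach the half-charts $\{y\ne0,\ z\ge0\}$ and $\{y\ne0,\ z\le0\}$ separately to $\mathbb R^2$. This gives a surface with boundary $P$. It is the real toric surface of $\Delta$, with the fixed points at infinity removed, cut open along the divisors at infinity. The equations $f_t=0$ and $g_t=0$ define a curve $\hat C_t\subset P$, which we orient with $\{f_t>0\}$ on its left. Its points on $\partial P$ are its *ends*. They keep their names under continuation of simple roots of $\psi_t$. Near a toric fixed point one monomial dominates, so
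$$S=\{(p,t):p\in\hat C_t,\ t_0\le t\le1\}$$
is compact for every $t_0>0$.

There are two kinds of *event points*.

* A singular point of $C_t$. It is *Morse* if $\partial_tf_t\cdot\det\operatorname{Hess}f_t\ne0$ there.
* A multiple root $y\in\mathbb R^*$ of $\psi_t$ for an outer side. It is *Morse* if $\partial_t\psi_t\cdot\psi_t''\cdot\partial_zg_t\ne0$ at $(y,0)$.

An event point is *on a side* if it has $z=0$ in the chart of that side. A parameter $t$ with an event point is an *event*.

Every event is a zero of $E_A\big((c_at^{h(a)})_a\big)$. This is a linear combination of real powers of $t$ which does not vanish at $t=1$. By Descartes' rule there are finitely many events, and $1$ is not one of them. If $t$ is not an event, $\hat C_t$ is a compact 1-manifold. Its circles are the *ovals* of $C_t$ and its arcs are the *lines*.

### 2.2 The patchwork and its labels

The lifting is *generic* if, for each $w\in\mathbb R^2$, the exponents maximizing $\langle a,w\rangle-h(a)$ are affinely independent. These sets are then the simplices of a triangulation of $\Delta$. The non-generic liftings lie in finitely many hyperplanes.

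In the quadrant with signs $\epsilon$, give $a$ the sign $\sigma(a)=\operatorname{sgn}(c_a)\epsilon^a$. Let $\Gamma_\epsilon$ be the set of $w$ at which the maximum is attained with both signs. It has an edge for each edge $ab$ of the triangulation with $\sigma(a)\neq\sigma(b)$. It has a vertex, of degree two, for each triangle with both signs.

The edge dual to $ab$ is a ray when $ab$ lies on a side of $\Delta$. Add an endpoint to each ray. For an axis side the same ray occurs in the adjacent quadrant, and we identify the two endpoints to a *crossing point*. The resulting compact 1-manifold is the *patchwork* $T$. Draw it in the plane by $x_i=\epsilon_ie^{w_i}$, and orient it with the positive regions on its left.

Fix a radius $\rho$, and put $s=\log(1/t_0)$ and $u=(\log|x_1|,\log|x_2|)$. As in [D, Definition 5.10], a point $x\in C_{t_0}$ has a *label*, consisting of a cell of $T$ and a coordinate.

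* If $|u-sv|<\rho$ for a vertex $v$ of $\Gamma_\epsilon$, the cell is $v$. The coordinate is $\pm\langle b-d,u\rangle$, where $b,d$ are the two vertices of equal sign in the triangle dual to $v$.
* Otherwise, if $x$ is off the axes, the cell is the edge $e$ of $\Gamma_\epsilon$ with $se$ nearest to $u$. The coordinate is the projection of $u$ to the direction of $e$.
* If $x$ is on an axis, its label is the crossing point on that half-axis nearest to $s^{-1}\log|y|$.

The signs are chosen so that the coordinates increase along $T$. Labels are ordered by cell along $T$, and then by coordinate.

Call $t_0$ *faithful* if the following hold. There is no event in $(0,t_0]$. The labels induce a bijection between the components of $\hat C_{t_0}$ and those of $T$, preserving types and ends; ends are matched by side, quadrant and order. On each component, the order of the points is the order of their labels. These are the properties that [D] obtains from its hypothesis that $t_0$ be "as in Lemmas 5.8 and 5.9".

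### 2.3 Local models and moves

Suppose that all event points are Morse. A *critical point* is a point $(p,t^*)\in S$ over an event point. Near it, $S$ is the graph of a function $t=t^*+\tau$ on $P$.

In the interior, the Morse lemma gives $\tau=\pm\xi^2\pm\eta^2$. On the boundary, $\tau(y,0)$ has a nondegenerate critical point and $\partial_z\tau\ne0$. Choose $\xi(y)$ with $\tau(y,0)=\pm\xi^2$, and put $\eta=|\tau(y,z)-\tau(y,0)|$. On each half-chart these are coordinates, with $\eta\geq0$ and $\tau=\pm\xi^2\pm\eta$.

So the critical points are isolated, hence finite in number, and they have seven types. The table shows the levels just below and just above $t^*$ in a small disc or half-disc $N_p=\{\xi^2+\eta^2\le r^2\}$.

| type | $\tau$ | below | above | move |
|---|---|---|---|---|
| oval birth | $\xi^2+\eta^2$ | empty | circle | add the slice |
| line birth | $\xi^2+\eta$ | empty | arc | add the slice |
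| oval death | $-\xi^2-\eta^2$ | circle | empty | increase $n_\dagger$ by one |
| line death | $-\xi^2-\eta$ | arc | empty | delete the line with these two ends |
| saddle | $\xi^2-\eta^2$ | two arcs | two arcs | cut at two feet and reglue crosswise |
| cut | $\xi^2-\eta$ | arc | two arcs | cut at one foot, making two new ends |
| join | $-\xi^2+\eta$ | two arcs | arc | glue these two ends |

A *creation* of [D] is a line birth together with a cut. An *annihilation* is a line death together with a join. The *slice* of a birth is the newborn component, continued to a fixed level before the next event.

The moves act on an abstract oriented curve, the *diagram* $M_t$, and on a counter $n_\dagger$. Initially $M_{t_0}=\hat C_{t_0}$, where $t_0$ precedes all events, and $n_\dagger=0$. These are the rules of [D], where the diagram is stored as sequences of intervals.

Call the arcs below a saddle or a cut its *inlets*. Each inlet will be assigned a point of the diagram, its *foot*. Call the arcs above a saddle or a join its *outlets*. Each gluing creates a new point of the diagram, a *seam*, and seams correspond to outlets.

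For a saddle this correspondence is as follows. The curve bounds $\{f_t>0\}$, so its entries and exits alternate around $N_p$. If the inlets are $i_1\to o_1$ and $i_2\to o_2$, with feet $b_1$ and $b_2$, then the outlets are $i_1\to o_2$ and $i_2\to o_1$. For $j\ne k$, the move glues the interval before $b_j$ to the interval after $b_k$. This seam corresponds to the outlet $i_j\to o_k$.

### 2.4 Threads and feet

A *thread* is a continuous path $t\mapsto\gamma(t)\in\hat C_t$ which starts at level $t_0$ or at a critical point, and stops at level $1$ or at a later critical point. Except at critical endpoints, $\gamma(t)$ must be a smooth point of $C_t$.

A *system of threads* is a finite set of threads, disjoint away from the critical points, such that:

* exactly one thread arrives along each inlet, and none arrives at a join;
* at most one thread leaves along each outlet, and none leaves a cut.

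The *foot* of a thread is $\gamma(t_0)$ if it starts at level $t_0$. It is its point on the slice if it starts at a birth, and it is the corresponding seam if it leaves along an outlet. The foot of an inlet is the foot of the thread arriving along it.

Separatrices are an example. Call a smooth vector field $W$ on $S$ *adapted* if:

* it is tangent to $\partial P\times[t_0,1]$, vanishes at the critical points, and has $dt(W)>0$ elsewhere;
* its trajectories off $\partial P$ satisfy the two conditions above, with exactly one along each outlet.

Adapted fields exist. Use a partition of unity to patch lifts of $\partial_t$ tangent to the boundary with the fields $(\partial_\xi\tau,\partial_\eta\tau)$ at interior critical points and $(\partial_\xi\tau,\eta\,\partial_\eta\tau)$ at boundary ones.

The fields described in [D, Proposition 5.3] are adapted, both before and after the perturbation made there. Near a saddle they are positive multiples of a gradient of $t$, so the stable manifold theorem gives one separatrix in each of the four sectors. Near a cut or a join they are explicit hyperbolic saddles whose unstable, respectively stable, curve is the boundary.

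Along a nonconstant trajectory of an adapted field, $t$ increases. By compactness, in each direction the trajectory reaches level $t_0$ or $1$, or converges to one of the finitely many zeros. So it is a thread if it is off $\partial P$. In particular the *descending separatrices*, which are the trajectories arriving along inlets, form a system of threads. For Deng's perturbed fields no foot is a seam, and the feet are his landing points.

### 2.5 The theorem

Deng's algorithm is the following.

1. Take $h=-\log|c|$. If it is not generic, draw perturbations $-\log|c|+2^{-k}\omega$ until one is. Here $\omega$ is random, and $k\ge1$ is least such that the new subdivision refines the old one.
2. Compute $T$, the events, and the event points with their types.
3. If an event point on a detached side is not Morse, return NON-MORSE. If another event point is not Morse, draw a new generic perturbation and restart at step 2.
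4. Choose $t_0$ before the first event. Label and order the feet of the inlets.
5. Starting from $T$, perform the moves in the order of the events.
6. Return the number of circles minus $n_\dagger$, the number of arcs, and the ends of each arc.

**Theorem 1.** *Let $f$ be as in §2.1.*

*(a) For generic $h$ and every sufficiently large $\rho$, all sufficiently small $t_0$ are faithful.*

*(b) Suppose that step 2 is correct for every lifting used, that $t_0$ is faithful, and that step 4 correctly labels and orders the feet for one system of threads. If the algorithm terminates, it returns NON-MORSE only for an event point on a detached side. Otherwise it returns the numbers of ovals and lines of $C_1$ and the pairing of its ends.*

*This applies in particular to the descending separatrices of any adapted field. It also holds when connections along an axis are labelled by the rule of [D, Lemma 5.17], recalled in Section 6.*

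*(c) If $\omega$ has a density, then almost surely there is at most one restart. The algorithm then terminates if the computations in steps 2 and 4 do.*

Parts (b) and (c) contain [D, Theorem 7.1]. Part (a) shows that its hypothesis on $t_0$ holds for all small $t_0$.

## 3. Crossing the events

An *isomorphism* of marked curves is an orientation-preserving homeomorphism that respects the names of the boundary points and of the marked points. We use one principle.

> $(*)$ Let $K_t$ be a smooth family of compact oriented curves over an interval, such that $t$ is a proper submersion on the total space and on its boundary. Let finitely many marked points move continuously in the interior of $K_t$ without colliding. Then the marked curves $K_t$ are isomorphic, compatibly with the continuation of components and boundary points.

Indeed, the family is a product by Ehresmann's theorem. In a fixed curve, points that do not collide keep their components and their linear or cyclic order.

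**Proposition 2.** *Fix a system of threads and a non-event $t\in[t_0,1]$. All moves below $t$ can be performed, in any order within one event. The diagram $M_t$ is the disjoint union of $n_\dagger$ circles, called dead, and a curve $L_t$. There is an isomorphism $\hat C_t\to L_t$ that takes $\gamma(t)$ to the foot of $\gamma$, for every thread $\gamma$ defined at $t$.*

*Proof.* At $t_0$ take the identity. Between events apply $(*)$.

Let $t^*$ be an event. Choose the sets $N_p$ around its critical points disjoint, and so small that they miss $\gamma(t^*)$ for every thread passing through level $t^*$. In each model, the level $t^*$ is transverse to the circle $\xi^2+\eta^2=r^2$ and misses the corners of $N_p$. Choose $t_-<t^*<t_+$ so close that throughout $[t_-,t_+]$:

* the levels keep these two properties;
* the passing threads stay outside all the $N_p$;
* the threads starting or stopping at $p$ stay inside $N_p$.

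Now $(*)$ applies to the closure of $\hat C_t\setminus\bigcup N_p$. Up to isomorphism, therefore, the marked curve $\hat C_{t_+}$ arises from $\hat C_{t_-}$ by replacing the picture "below" by the picture "above" in each $N_p$. Transport these replacements to $L_{t_-}$ by the isomorphism given by induction.

* *Saddle or cut.* Each inlet becomes an interval around its foot, with no other mark. The replacement cuts there and, at a saddle, reglues crosswise.
* *Join.* The two lower arcs become unmarked intervals at the two named ends. The replacement glues these ends.
* *Death.* The lower curve becomes a whole component, marked exactly by the feet of the threads that stop here. If it is a line, it has the named ends and is deleted. If it is a circle, we declare it dead.
* *Birth.* The upper curve is marked exactly by the threads that start here. By $(*)$ it is isomorphic to the slice marked by their feet.

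An outlet carries at most one mark, which we send to its seam. Thus each replacement is the move in the table. The replacements take place in disjoint sets, so their order is irrelevant. ∎

## 4. The start: proof of Theorem 1(a)

Let $s=\log(1/t)$ be large. In a fixed quadrant write
$$f_t=\sum_{n\in A}\sigma(n)X_n,\qquad X_n=|c_n|e^{\lambda_n},\qquad \lambda_n(u)=\langle n,u\rangle-s\,h(n).$$
Constants below do not depend on $s$ or $u$.

**Step 1: dominant terms.** There is $\kappa>0$ such that, at every $u$, the exponents with $\lambda_n\ge\max\lambda-\kappa s$ form a simplex of the triangulation, the *dominant simplex*.

To see this, rescale to $s=1$. If a nonempty $Z\subset A$ is not a simplex, the convex piecewise linear function $\max_A\lambda-\min_Z\lambda$ is positive everywhere. It therefore attains a positive minimum. Take $\kappa$ below these finitely many minima.

Fix $K$ with $e^K\ge2\sum|c_n|/\min|c_n|$. Where the largest $\lambda_n$ of the two signs differ by at least $K$, the function $f_t$ has the sign belonging to the larger one, and $|f_t|\ge\frac12\max X_n$. This also excludes zeros of $g_t$ in the limit $z\to0$. Hence, in the closed quadrant of $P$, the curve $\hat C_t$ is covered by the closures of the convex sets
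$$Q_{ab}=\{u:\ \lambda_a,\lambda_b\text{ are the largest of their respective signs},\ |\lambda_a-\lambda_b|\le K\},\qquad\sigma(a)\ne\sigma(b).$$

**Step 2: quadrilaterals.** Let $\kappa s>K$. By Step 1, $Q_{ab}$ is nonempty only if $ab$ is an edge of the triangulation. Moreover, the inequality involving a third exponent $d$ can be tight at a point of $Q_{ab}$ only if $abd$ is a triangle, and two such inequalities are never tight together. Inequalities that are nowhere tight are redundant.

So $Q_{ab}$ is the strip $|\lambda_a-\lambda_b|\le K$, cut off by one transverse segment, a *gate*, for each triangle containing $ab$. Its midline is $se$, where $e$ is the edge of $\Gamma_\epsilon$ dual to $ab$. If $\sigma(b)=\sigma(d)$, the gate of $abd$ is
$$\{\lambda_b=\lambda_d,\ |\lambda_a-\lambda_b|\le K\}=Q_{ab}\cap Q_{ad}.$$
Different sets $Q$ meet only in this way.

If $ab$ lies on a side of $\Delta$, then $Q_{ab}$ is a half-strip. In the chart of that side, $\log|y|$ ranges over a compact interval, and $z\to0$ at the open end. The closure in $P$ adds a segment in $\{z=0\}$, which we take as the second gate. These segments are disjoint for different half-strips of the quadrant, and they are ordered like the rays. For an axis side, the gate is shared with the adjacent quadrant.

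We thus have one compact quadrilateral for each edge of $T$. They are glued along gates exactly as the edges of $T$ are glued.

**Step 3: one arc in each quadrilateral.** On $Q_{ab}$ put $F=\sigma(a)f_t/X_a$. At a given point, choose a triangle $abd$ containing the dominant simplex. Since $\nabla(X_n/X_a)=(X_n/X_a)(n-a)$, we have
$$\nabla F=\beta\,(a-b)\pm\delta\,(a-d)+O(e^{-\kappa s}),\qquad \beta=\frac{X_b}{X_a},\quad\delta=\frac{X_d}{X_a}.\tag{2}$$
The sign is $+$ if $\sigma(d)=\sigma(b)$. Here $\beta$ lies between two positive constants and $\delta$ is bounded. For large $s$, read (2) in the basis $a-b,\ a-d$.

* The first coordinate is positive. So $\nabla F\ne0$ on all of $Q_{ab}$.
* If $\sigma(d)=\sigma(b)$, the sum of the two coordinates is positive. So $\nabla F$ is not parallel to $b-d$.

At the gate of $abd$ we may assume $\sigma(d)=\sigma(b)$, by exchanging the names $a$ and $b$. This gate is orthogonal to $b-d$, so $F$ has nonzero derivative along it.

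The function $F$ extends smoothly to a gate in $\{z=0\}$, where $\delta=0$. Its derivative in $\log|y|$ there is $\beta\langle a-b,\mu\rangle+O(e^{-\kappa s})$, which is again nonzero.

By Step 1, $F$ has opposite signs on the two long sides of the quadrilateral. So the curve misses those sides and crosses each gate exactly once, transversally. It is smooth because $\nabla F\neq0$. It has no closed component in the convex set $Q_{ab}$, since such a component would enclose an extremum of $F$. Hence it is a single arc from gate to gate.

It follows that $t$ is not an event, and that $\hat C_t$ is assembled from these arcs as $T$ is from its edges. The orientations agree, because each arc has the positive long side on the same hand as the midline does.

**Step 4: labels.** Take $\rho$ large, and then $s$ large. The set $Q_{ab}$ lies within a bounded distance of $se$. Therefore the $\rho$-discs about the points $sv$ are disjoint, and each meets only the two quadrilaterals at $v$ and contains their common gate. Outside the discs, the dilated edge nearest to a point of $Q_{ab}$ is $se$. A point on an axis gets the label of the crossing point belonging to its gate.

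The difference $\lambda_d-\lambda_a$ decreases linearly along the strip, away from the gate of $abd$. So outside the discs, $\delta$ tends to $0$ uniformly as $\rho\to\infty$. By (2), the oriented tangent of the curve is there as close as we wish to the direction of $e$. In particular the edge coordinate increases along the curve.

Within $Q_{ab}$, the radius vector at a point of the boundary of a disc is also nearly parallel to $e$. Hence the arc can only leave the disc at the initial vertex of $e$, and can only enter the disc at the terminal vertex. So the curve visits the cells once each, in their order along $T$.

Inside the disc at $v$, the dominant simplex is the dual triangle $abd$, named so that $\sigma(b)=\sigma(d)$. Since $\nabla F$ is not parallel to $b-d$, the function $\langle b-d,u\rangle$ is strictly monotone along the curve. Its sense is the same as along $T$, because $\lambda_b\ge\lambda_d$ on $Q_{ab}$ and $\lambda_b\le\lambda_d$ on $Q_{ad}$. Thus $t$ is faithful. ∎

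## 5. Almost every lifting is Morse

**Lemma 3.** *For almost every $h$, every event point that is not on a detached side is Morse.*

*Proof.* For $0<t<1$, the map $h\mapsto(c_at^{h(a)})_a$ is a local diffeomorphism. Suppose that, for each point $p$, a vector $\Phi$ depends linearly and surjectively on the coefficients of $f_t$. Then $\Phi$ is a submersion as a function of $(p,t,h)$. By Sard's theorem, for almost every $h$, zero is a regular value of $(p,t)\mapsto\Phi$. We apply this three times.

* Take $\Phi=(f_t,\partial_1f_t,\partial_2f_t)$ on $(\mathbb R^*)^2$. It is onto because the vectors $(1,a)$ span $\mathbb R^3$. Its Jacobian at a zero is $\pm\partial_tf_t\det\operatorname{Hess}f_t$. So all event points in the torus are Morse.
* For each side take $\Phi=(\psi_t,\psi_t')$ on $\mathbb R^*$. It is onto because the side contains two points of $A$. Its Jacobian at a zero is $\pm\partial_t\psi_t\cdot\psi_t''$.
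* For each side take $\Phi=(\psi_t,\psi_t',\chi_t)$. It is onto because $\chi_t$ involves other coefficients. There are three equations in two unknowns, so there is no zero.

The origin is not on $C_t$. So each remaining event point is a nonzero multiple root of some $\psi_t$, and $\partial_t\psi_t$, $\psi_t''$ and $\chi_t$ are nonzero there. Its side contains at least three points of $A$, since a binomial has no such root.

Suppose that the side is not detached, and use (1). For an outer side, $m=1$ and the point is Morse. For an axis side, $m=1$ would make the point nonsingular. So $m=2$, the Hessian is $\operatorname{diag}(\psi_t'',2\chi_t)$, and the point is Morse. ∎

## 6. Proof of Theorem 1(b) and (c)

**(b)** The assertion about NON-MORSE is step 3 of the algorithm. If step 4 is reached, then $h$ is generic and all event points are Morse. Since $t_0$ is faithful, $T$ marked in the order of the labels is isomorphic to $\hat C_{t_0}$ marked by the feet. So step 5 constructs $M_1$, up to isomorphism. By Proposition 2, this is $\hat C_1$, with its named ends, together with $n_\dagger$ circles. The output is therefore correct.

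It remains to treat the rule for axis connections. In [D, Lemma 5.17], a descending separatrix $\gamma$ of the unperturbed field runs along the $x_i$-axis into a lower saddle $q$, from the side $\iota=\operatorname{sgn}(x_i-q_i)$. The field is perturbed only in a thin tube around $\gamma$ that misses the other separatrices. Let $\gamma'$ be the descending separatrix of $q$ on the positive side of the axis, and let $b$ be its foot. Let $v$ be the oriented tangent, at $\gamma'$, of a level just below $q$. The rule puts the foot of $\gamma$ directly after $b$ if $\iota v_i>0$, and directly before $b$ otherwise.

Apply what we have proved to the unperturbed field. It is adapted and has the same other separatrices. For this field, the foot of $\gamma$ is a seam of $q$.

The axis is the unstable direction at $q$, so the inlet of $\gamma'$ runs towards the upper sector on the side $\operatorname{sgn}v_i$. If $\iota v_i>0$, the outlet of $\gamma$ therefore shares its exit with that inlet, and its seam begins the interval after $b$. Otherwise they share their entry, and the seam ends the interval before $b$. In both cases, after the move at $q$, the point given by the rule can slide to the seam without passing another foot. So the rule gives the same marked diagram, up to isomorphism.

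**(c)** The liftings that are non-generic or violate Lemma 3 form a null set. Over all draws of $\omega$ and all $k$, there are countably many candidates $-\log|c|+2^{-k}\omega$, and each has a density. Almost surely none lies in the null set. Then the first perturbation drawn is generic, and only the unperturbed lifting can cause a restart. There are finitely many moves, so the algorithm terminates if steps 2 and 4 do. ∎

## 7. The update theorem

The update theorem of [D] also describes where every point of a level lands. This follows by adding threads.

**Corollary 4.** *Let $W$ be adapted and let $t$ be a non-event. For $x\in C_t$, let $\Lambda(x)$ be the foot of the trajectory through $x$. Send each end to the end with the same name. Then $\Lambda\colon\hat C_t\to L_t$ is an isomorphism. At an oval death, the circle declared dead contains the foot of every trajectory that stops there.*

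*Proof.* Take the descending separatrices and one trajectory stopping at each oval death. Adding finitely many further trajectories gives a system of threads. By the proof of Proposition 2, the moves and the dead circles do not depend on the added trajectories, and the last assertion holds.

Consequently $\Lambda$ agrees on every finite set with some isomorphism $\hat C_t\to L_t$. So it is injective and preserves components and order.

Every interior point of $L_t$ is a point of $C_{t_0}$, a point of a slice, or a seam. It is therefore the foot of a trajectory, which we add to the system. This trajectory cannot stop below $t$, since its foot would then have been cut, deleted or declared dead. So $\Lambda$ is onto. A bijection of compact curves that preserves components and order is a homeomorphism. ∎

For Deng's fields, the interior points of $\hat C_t$ that he calls special are the preimages of the seams. So $\Lambda$ maps the arcs between special points and ends, in order, onto the intervals from which the moves have assembled $L_t$. In other words, his state at level $t$ is $L_t$, and it changes by the moves of the table, with dead circles removed. This is [D, Theorem 5.12].
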